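# Modulation instability in arbitrarily driven quasi-two-dimensional spin-orbit coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when driving can remove the modulation instability (MI) of a uniform two-dimensional spin-orbit coupled Bose-Einstein condensate. The Rabi coupling and the detuning are arbitrary functions of time, and the populations and interaction constants are arbitrary. We prove that MI occurs whenever the time-averaged interaction energy is negative. If this energy is $-\alpha/2$ per particle, the gain integrated over the transverse kinetic energy is at least $\pi\alpha^2/4$, which is optimal within a factor of two. It follows that stabilization is impossible exactly when $g_{11}<0$, $g_{22}<0$ and $g_{12}<\sqrt{g_{11}g_{22}}$. For interactions of any sign with $g_{12}\ne0$, we also prove that strong spin-orbit coupling $k_L$ destabilizes every mixed state under every drive of bounded Rabi amplitude. At large $k_L$, the least amplitude that stabilizes a balanced mixture is therefore of order $k_L^2$, however it is modulated.

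## I. Introduction

Raman lasers generate spin-orbit coupling (SOC) in two-component Bose-Einstein condensates (BECs) [1]. Their intensity and detuning can be varied in time, and such driving is used to tune the SOC itself [2]. It is therefore natural to ask which instabilities a drive can remove.

The basic instability of a uniform condensate is modulation instability (MI). In the presence of SOC it was analyzed in one dimension by Bhat et al. [3] and in two dimensions by Bhuvaneswari et al. [4]. Reference [4] treats the stationary state with equal densities and a constant Rabi coupling. It tabulates the gain for the four combinations of signs of the interactions, and concludes that SOC contributes to instability in all four. Other work covers the excitations of the ground state [5], moving plane waves [6], the nonlinear stage [7,8], and Rashba and helicoidal couplings [9,10]. These studies rest on the dispersion relation of a stationary state.

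Driven condensates have mostly been studied one protocol at a time. Examples are Feshbach management [11], Faraday patterns caused by Rabi oscillations or by SOC [12,13], and multi-tone drives that suppress parametric instabilities in lattices [14]. Driving can also stabilize: Rabi oscillations can support a droplet [15], and potentials modulated in space and time can suppress MI [16]. We know of no criterion that decides whether *some* spin drive can stabilize a uniform condensate. An aperiodic drive leaves no dispersion relation, Floquet spectrum or conserved energy to work with.

Here we obtain such a criterion, and so extend the classification of Ref. [4] to all uniform states and all protocols. We treat the transverse kinetic energy as a complex variable. The Bogoliubov equations then form a matrix Zakharov-Shabat problem in time, whose analytic structure and trace formula are classical [17,18]. Bounding an amplification by a dispersion integral is Bode's idea [19]. The new step is a comparison between the full system and its spin sector on two sides of a quadrant of the complex plane. It eliminates the drive from the bound.

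Section II introduces the model. Section III proves that a negative interaction energy forces MI under every drive. Section IV treats strong SOC, proves the converse, passes to the nonlinear equations and summarizes the results. Section V concludes.

## II. Theoretical model

In the units of Ref. [4], the homogeneous Gross-Pitaevskii equations for $\Psi=(\psi_1,\psi_2)^{\mathsf T}$ are

$$
i\partial_t\Psi=\Big[-\tfrac12\nabla^2+ik_L\sigma_z\partial_x+h(t)+\operatorname{diag}\Big(\sum_jg_{ij}|\psi_j|^2\Big)\Big]\Psi ,\qquad (x,y)\in\mathbb R^2. \tag{1}
$$

A *protocol* is any locally integrable Hermitian matrix $h(t)$. Its off-diagonal entry $\Gamma(t)$ is the Rabi coupling, and its diagonal contains the detuning. Reference [4] has $h=\Gamma\sigma_x$ with constant $\Gamma$. In Sec. III the real symmetric matrix $g_{ij}$ and the constant $k_L$ may also be bounded functions of time.

A *uniform state* is a nonzero solution $\Psi=\varphi(t)$. With $n_j=|\varphi_j|^2$, it obeys

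$$
i\dot\varphi=H\varphi,\qquad H=h+\operatorname{diag}(\mu_i),\qquad \mu_i=\sum_jg_{ij}n_j .
$$

The total density $n=\sum_jn_j$ is conserved. Plane waves of momentum $\mathbf P$ are included, because the substitution $\Psi\to e^{i\mathbf P\cdot\mathbf r}\Psi(\mathbf r-\mathbf Pt,t)$ only adds $P^2/2-k_LP_x\sigma_z$ to $h$. We define

$$
a(t)=\frac1n\sum_{i,j}g_{ij}n_in_j,\qquad d=n\sup_{i,j,t}|g_{ij}| . \tag{2}
$$

The interaction energy per particle is $a/2$, and $|a|\le d$.

## III. Analysis of modulation instability

This section holds for any number $N$ of components, with $\sigma_z$ replaced by any real diagonal matrix. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

### A. Linear stability analysis

Put $\Psi=\varphi+u\,e^{i\mathbf k\cdot\mathbf r}+v^*e^{-i\mathbf k\cdot\mathbf r}$. To first order,

$$
i\dot u=(\varepsilon+M_+)u+Dv,\qquad -i\dot v=(\varepsilon+M_-)v+D^\dagger u . \tag{3}
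$$

Here $\varepsilon=|\mathbf k|^2/2$, $\kappa=k_Lk_x$, and

$$
M_+=H+E-\kappa\sigma_z,\quad M_-=(H+E)^*+\kappa\sigma_z,\quad E_{ij}=g_{ij}\varphi_i\varphi_j^*,\quad D_{ij}=g_{ij}\varphi_i\varphi_j .
$$

Note that $\|E\|_2=\|D\|_2\le d$.

Let $U(\mathbf k,T)$ be the propagator of Eq. (3) from time $0$ to time $T$. For solutions with $v(0)=0$, write $u(t)=A(t)u(0)$ and $v(t)=C(t)u(0)$. Define the logarithmic amplification and the MI gain by

$$
S(\mathbf k,T)=\ln|\det A(T)|,\qquad \xi(\mathbf k)=\limsup_{T\to\infty}\frac{S(\mathbf k,T)}{T}. \tag{4}
$$

Since $U$ preserves $|u|^2-|v|^2$, its singular values are $e^{\pm r_j}$, and those of $A$ are $\cosh r_j$. Hence

$$
\|U(\mathbf k,T)\|\ge e^{S/N}.
$$

For a stationary state, $\xi$ is the sum of the positive growth rates, namely $|\operatorname{Im}\Omega_+|+|\operatorname{Im}\Omega_-|$ in the notation of Ref. [4]. We call a state *stable* if $\xi(\mathbf k)=0$ for every $\mathbf k\ne0$.

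Now fix $k_x$ and $T$, and let $\varepsilon$ be complex with $\eta=\operatorname{Im}\varepsilon\ge0$. Only the half-line $\varepsilon\ge k_x^2/2$ is physical. The following facts are classical [17,18], and we include the short proof.

**Lemma 1.** *In Eq. (3), let $M_\pm(t)$ be any locally integrable Hermitian matrices, and let $\|D(t)\|_2\le d$. For $\eta\ge0$ the matrix $A$ is invertible. With $Z=CA^{-1}$,*

$$
\det A(T)=\exp\Big[-i\!\int_0^T\!\operatorname{tr}(\varepsilon+M_+)\,dt+f(\varepsilon)\Big],\qquad f(\varepsilon)=-i\!\int_0^T\!\operatorname{tr}(DZ)\,dt . \tag{5}
$$

*The function $f$ is analytic in the closed upper half-plane, and $\operatorname{Re}f=S$ on the real axis. Moreover,*

$$
\|Z\|\le\min(1,d/\eta),\qquad |f|\le\sqrt N\,dT\min(1,d/\eta), \tag{6}
$$

$$
\operatorname{Re}f\ge2\eta\int_0^T\|Z\|_2^2\,dt\ge0, \tag{7}
$$

$$
\int_{-\infty}^\infty S\,d\varepsilon\le\frac\pi2\,d^2T . \tag{8}
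$$

*Proof.* Equation (3) gives $\frac{d}{dt}(|u|^2-|v|^2)=2\eta(|u|^2+|v|^2)$. Thus $W=A^\dagger A-C^\dagger C\ge1$, so $A$ is invertible and $\|Z\|<1$. Liouville's formula for $\dot A=-i(\varepsilon+M_++DZ)A$ gives Eq. (5). Analyticity follows because $A$ and $C$ are entire in $\varepsilon$.

Next,

$$
\frac{d}{dt}\ln\det W=2\eta N+4\eta\operatorname{tr}\big[Z^\dagger Z(1-Z^\dagger Z)^{-1}\big],\qquad \det W\le|\det A|^2 .
$$

Since $\operatorname{Re}f=\ln|\det A|-N\eta T$, this proves Eq. (7).

The matrix $Z$ solves

$$
\dot Z=i\big(2\varepsilon Z+M_-Z+ZM_++D^\dagger+ZDZ\big),\qquad Z(0)=0 . \tag{9}
$$

The terms with $M_\pm$ generate unitary motions. Hence, in either norm,

$$
\|Z(t)\|_\bullet\le\int_0^te^{-2\eta(t-t')}\big(1+\|Z(t')\|^2\big)\|D(t')\|_\bullet\,dt' .
$$

This gives Eq. (6), and then $|f(i\eta)|\le(1+d^2/\eta^2)\,d^2T/(2\eta)$. The bounded harmonic function $\operatorname{Re}f$ is the Poisson integral of $S\ge0$. Therefore $\int S\,d\varepsilon=\lim_{\eta\to\infty}\pi\eta\operatorname{Re}f(i\eta)$, which proves Eq. (8). ∎

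### B. Effect of an arbitrary Rabi drive

Set

$$
\alpha_T=-\frac1T\int_0^Ta(t)\,dt-\frac{\pi}{2T},\qquad \alpha=\limsup_{T\to\infty}\alpha_T .
$$

**Theorem 1.** *Consider any uniform state under any protocol, and wave vectors $\mathbf k=(0,k_y)$.*

*(i) At every time $T$ with $\alpha_T>0$,*

$$
\int_0^\infty S\,k_y\,dk_y\ge\frac\pi4\,\alpha_T^2\,T,\qquad \max_{k_y^2\le4\pi d^2/\alpha_T}S\ \ge\ \frac{\alpha_T\,T}{4\ln(5d/\alpha_T)} . \tag{10}
$$

*(ii) If $\alpha>0$, then*

$$
\int_0^\infty\xi\,k_y\,dk_y\ge\frac\pi4\,\alpha^2,\qquad\text{and}\qquad \xi\ge\frac{\alpha}{4\ln(5d/\alpha)}\ \text{ on a set of }k_y\text{ of positive measure.} \tag{11}
$$

The drive enters these bounds only through the mean interaction energy. Part (i) also covers protocols designed for a given observation time.

*Proof.* **Step 1: density and spin sectors.** Let $V(t)$ be unitary, with $i\dot V=HV$ and first column $\varphi(t)/\sqrt n$. The substitution $u\to Vu$, $v\to V^*v$ removes $H$ from Eq. (3) and leaves $|\det A|$ unchanged. The vectors $E\varphi$ and $D\varphi^*$ both have components $\mu_i\varphi_i$. The transformed matrices therefore share their first column:

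$$
V^\dagger EV=\begin{pmatrix}a&b^\dagger\\ b&E_s\end{pmatrix},\qquad V^\dagger DV^*=\begin{pmatrix}a&b^{\mathsf T}\\ b&D_s\end{pmatrix},\qquad |b|^2=\sum_i\frac{n_i}{n}(\mu_i-a)^2 . \tag{12}
$$

Write $u=(u_0,u_s)$ and $v=(v_0,v_s)$, and put

$$
p=u_0+v_0,\qquad q=u_0-v_0,\qquad \chi=ap+b^\dagger u_s+b^{\mathsf T}v_s .
$$

At $k_x=0$, Eq. (3) is the case $\zeta=1$, $\tau=\varepsilon$ of the family

$$
\begin{aligned}
i\dot p&=\tau q, & i\dot u_s&=(\varepsilon+E_s)u_s+D_sv_s+bp,\\
i\dot q&=\varepsilon p+2\zeta\chi, & -i\dot v_s&=(\varepsilon+E_s^*)v_s+D_s^\dagger u_s+b^*p .
\end{aligned} \tag{13}
$$

Define $A$ for this family as before. Let $A_s$ and $f_s$ refer to the spin equations with $p$ set to zero, to which Lemma 1 applies. For $\eta\ge0$, put

$$
\rho(\varepsilon,\zeta,\tau)=\frac{\det A(T)}{\det A_s(T)} .
$$

At $\zeta=0$ the system is block triangular, so $\rho(\varepsilon,0,\varepsilon)=e^{-i\varepsilon T}$.

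The function $\rho$ is entire of order at most $1/2$ in each of $\zeta$ and $\tau$. Indeed, the rescaling $q=|\zeta|^{1/2}\tilde q$ makes all coefficients $O(|\zeta|^{1/2})$ at large $\zeta$, and Gronwall's inequality applies. For $\tau$, use $q=|\tau|^{-1/2}\tilde q$. By Hadamard's theorem [20], an entire function $G$ of order less than one with $G(0)\ne0$ satisfies $G(z)=G(0)\prod_j(1-z/z_j)$. The product runs over its zeros, and $\sum_j|z_j|^{-1}<\infty$.

**Step 2: two identities.** Let $I=\int_0^Tp^*\chi\,dt$. The spin equations give

$$
\frac{d}{dt}\big(|u_s|^2-|v_s|^2\big)=2\eta\big(|u_s|^2+|v_s|^2\big)-2\operatorname{Im}(p^*\chi).
$$

Hence every solution with $v_s(0)=0$ and $u_s(T)=0$ satisfies

$$
2\operatorname{Im}I=|u_s(0)|^2+|v_s(T)|^2+2\eta\int_0^T\big(|u_s|^2+|v_s|^2\big)dt\ \ge0 . \tag{14}
$$

A zero of $\rho$ corresponds to a nontrivial solution with $v(0)=0$ and $u(T)=0$. For such a solution $q(0)=p(0)$ and $q(T)=-p(T)$. Integrating $\frac{d}{dt}(p^*q)$ gives

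$$
2i\zeta I=|p(0)|^2+|p(T)|^2+i\tau^*\!\int_0^T\!|q|^2dt-i\varepsilon\!\int_0^T\!|p|^2dt . \tag{15}
$$

We claim that $\rho\ne0$ on the convex set

$$
\mathcal K=\{\operatorname{Im}\varepsilon\ge0,\ \ 0\le\zeta\le1,\ \ \operatorname{Im}\tau\ge0\}.
$$

On $\mathcal K$ the real part of Eq. (15) is $-2\zeta\operatorname{Im}I\le0$ on the left and a sum of nonnegative terms on the right. Thus $p(0)=q(0)=0$ and $\zeta\operatorname{Im}I=0$. If $\zeta=0$, then $p\equiv0$ and $I=0$. In all cases $\operatorname{Im}I=0$, so Eq. (14) gives $u_s(0)=0$. All initial data vanish, which proves the claim.

Let $\ln\rho$ be the continuous logarithm on $\mathcal K$ that vanishes at the origin. For $\tau=\varepsilon$ and $0<\zeta\le1$, multiplying $(u_s,v_s)$ by $\sqrt\zeta$ turns Eq. (13) into a system of the form (3), with $(a,b)$ replaced by $(\zeta a,\sqrt\zeta\,b)$. The function $f_\zeta$ of that system is continuous on $0\le\zeta\le1$, with $f_0=f_s$ and $f_1=f$. By Eq. (5) and the uniqueness of continuous logarithms,

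$$
F(\varepsilon):=\ln\rho(\varepsilon,1,\varepsilon)+i\varepsilon T+i\!\int_0^T\!a\,dt=f(\varepsilon)-f_s(\varepsilon). \tag{16}
$$

By Lemma 1, $F$ is analytic and bounded, and it tends to zero as $\eta\to\infty$. On the real axis $\operatorname{Re}F\le S$.

**Step 3: the modulus on the imaginary axis.** Take $\varepsilon=\tau=i\eta$ with $\eta>0$, and let $\zeta_j$ be a complex zero of $\rho$. The right side of Eq. (15) is then a real number $B\ge0$. If $B=0$, then $p\equiv q\equiv0$, and Eq. (14) makes the solution trivial. So $B>0$, and

$$
\operatorname{Re}\frac1{\zeta_j}=-\frac{2\operatorname{Im}I}{B}\le0 .
$$

Hadamard's product gives $|\rho(i\eta,1,i\eta)|=e^{\eta T}\prod_j|1-1/\zeta_j|\ge e^{\eta T}$. This is an analogue of the Ostrowski-Taussky determinant inequality [21]. In terms of $F$,

$$
\operatorname{Re}F(i\eta)\ge0\qquad(\eta>0). \tag{17}
$$

**Step 4: the phase on the real axis.** First take $\tau=0$, so that $p$ is constant. If $v(0)=0$ and $u_0(0)=0$, then $p\equiv0$. The spin block of $A$ is therefore $A_s$, and $\rho$ is the Schur complement of this block. It equals $u_0(T)$ for the solution with $v(0)=0$, $u_0(0)=1$ and $u_s(T)=0$. That solution has $p\equiv1$, so

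$$
\rho(\varepsilon,\zeta,0)=1-\frac{i\varepsilon T}{2}-i\zeta I .
$$

By Eq. (14), $\operatorname{Re}\rho\ge1$ throughout $\mathcal K\cap\{\tau=0\}$. Hence $|\operatorname{Im}\ln\rho(\varepsilon,1,0)|<\pi/2$.

Now fix a real $\varepsilon\ge0$. By Step 2, all zeros $\tau_j$ of $\rho(\varepsilon,1,\cdot)$ have $\operatorname{Im}\tau_j<0$. For real $\tau$, Hadamard's product gives

$$
\partial_\tau\operatorname{Im}\ln\rho=\sum_j\frac{\operatorname{Im}\tau_j}{|\tau-\tau_j|^2}\le0 .
$$

Therefore $\operatorname{Im}\ln\rho(\varepsilon,1,\varepsilon)\le\pi/2$, that is,

$$
\operatorname{Im}F(\varepsilon)\le(\varepsilon-\alpha_T)\,T\qquad(\varepsilon\ge0). \tag{18}
$$

**Step 5: the dispersion integral.** For $R>0$, the function $\arcsin(R/\varepsilon)$ is analytic in the open first quadrant. Its boundary values are:

- real, for $\varepsilon>R$;
- $\pi/2-i\operatorname{arccosh}(R/\varepsilon)$, for $0<\varepsilon<R$;
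- $-i\operatorname{arcsinh}(R/\eta)$, for $\varepsilon=i\eta$.

Integrate $F(\varepsilon)\arcsin(R/\varepsilon)$ around the quadrant. The singularity at $0$ is logarithmic and contributes nothing. The large arc vanishes by Eq. (6) and dominated convergence. Put

$$
w_R(\varepsilon)=\frac2\pi\arcsin\min(1,R/\varepsilon)\ \le\ \min(1,R/\varepsilon).
$$

The real part of Cauchy's theorem reads

$$
\frac\pi2\int_0^\infty w_R\operatorname{Re}F\,d\varepsilon=\int_0^\infty\operatorname{Re}F(i\eta)\operatorname{arcsinh}\frac R\eta\,d\eta-\int_0^R\operatorname{Im}F(\varepsilon)\operatorname{arccosh}\frac R\varepsilon\,d\varepsilon .
$$

Insert Eqs. (17) and (18), together with

$$
\int_0^R\operatorname{arccosh}\frac R\varepsilon\,d\varepsilon=\frac{\pi R}2,\qquad \int_0^R\varepsilon\operatorname{arccosh}\frac R\varepsilon\,d\varepsilon=\frac{R^2}2 .
$$

This gives $\int_0^\infty w_RS\,d\varepsilon\ge TR(\alpha_T-R/\pi)$. By Eq. (8), the range $\varepsilon>L$ contributes at most $\pi Rd^2T/(2L)$. Thus, for $L\ge R$,

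$$
\frac1T\int_0^Lw_RS\,d\varepsilon\ \ge\ R\Big(\alpha_T-\frac R\pi-\frac{\pi d^2}{2L}\Big). \tag{19}
$$

Since $d\varepsilon=k_y\,dk_y$, the choice $R=\pi\alpha_T/2$, $L\to\infty$ gives the first bound in Eq. (10).

For the second, take $R=\pi\alpha_T/4$ and $L=2\pi d^2/\alpha_T$. The right side of Eq. (19) is then $R\alpha_T/2$, while

$$
\int_0^Lw_R\,d\varepsilon\le R\big[1+\ln(8d^2/\alpha_T^2)\big]<2R\ln(5d/\alpha_T).
$$

Finally, $0\le S/T\le\sqrt N\,d$. By the reverse Fatou lemma, Eq. (19) holds with $\xi$ and $\alpha$ in place of $S/T$ and $\alpha_T$. The same choices of $R$ and $L$ prove Eq. (11). ∎

The constant $\pi/4$ is within a factor of two of the best possible. If all $g_{ij}$ equal a constant $g<0$, then $b$, $E_s$ and $D_s$ vanish, and $\alpha=|g|n$. For every protocol, $\xi=\sqrt{\varepsilon(2\alpha-\varepsilon)}$ on $0<\varepsilon<2\alpha$, and $\xi=0$ for larger $\varepsilon$. The integrated gain is $\pi\alpha^2/2$.

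## IV. The effect of Rabi and spin-orbit coupling

From now on $N=2$, and $g_{ij}$ and $k_L$ are constant, with $d>0$.

### A. Instability at strong spin-orbit coupling

Theorem 1 says nothing about repulsive interactions. There the instability can come from SOC. We measure the mixing of the components by

$$
\beta=\limsup_{T\to\infty}\frac1{d^2T}\int_0^Tg_{12}^2\,n_1n_2\,dt\ \in[0,\tfrac14].
$$

**Theorem 2.** *Let $k_L\ne0$, $|\Gamma(t)|\le\Gamma_0$ and $m=\Gamma_0+d$. The detuning and the time dependence of $\Gamma$ are unrestricted. Every uniform state satisfies*

$$
\int_0^\infty\xi(k_L,k_y)\,k_y\,dk_y\ \ge\ \frac\pi2\,d^2\Big[\beta-7\Big(\frac{m}{k_L^2}\Big)^{2/3}\Big]. \tag{20}
$$

*If $\beta>0$ and $k_L^2\ge32\,m\,\beta^{-3/2}$, then $\xi(k_L,k_y)\ge\beta^2d^2/(54m)$ on a set of $k_y$ of positive measure.*

*Proof.* Remove the diagonal of $H$ by the unitary matrix $\operatorname{diag}\big(e^{-i\int H_{jj}dt}\big)$, which commutes with $\sigma_z$. In the new frame,

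$$
M_+=M-\kappa\sigma_z,\qquad M_-=M^*+\kappa\sigma_z,\qquad \|M\|\le m .
$$

Only the Rabi term now changes $\varphi$. Hence $D_{12}=g_{12}\varphi_1\varphi_2$ obeys $|D_{12}|\le d/2$ and $|\dot D_{12}|\le\Gamma_0d$.

Take $k_x=k_L$. Then $\kappa=k_L^2$, and the physical half-line is $\varepsilon\ge\kappa/2$. At $\varepsilon=\kappa+i\eta$ with $\eta\ge d$, the $(2,1)$ entry of Eq. (9) is

$$
\dot Z_{21}=-2\eta Z_{21}+iD_{12}^*+i\mathcal E,\qquad \mathcal E=(M^*Z+ZM+ZDZ)_{21}.
$$

By Eq. (6), $|\mathcal E|\le(2m+d)d/\eta$. The quantity $\gamma=2\eta Z_{21}-iD_{12}^*$ solves $\dot\gamma=-2\eta\gamma+2i\eta\mathcal E-i\dot D_{12}^*$, so

$$
|\gamma(t)|\le\frac d2e^{-2\eta t}+\frac{3md}{\eta}.
$$

Since $4\eta^2|Z_{21}|^2\ge|D_{12}|^2-d|\gamma|$, Eq. (7) gives

$$
\operatorname{Re}f(\kappa+i\eta)\ge\frac1{2\eta}\Big[\int_0^T|D_{12}|^2dt-\frac{3md^2T}{\eta}-\frac{d^2}{4\eta}\Big].
$$

The left side is the Poisson integral of $S$. By Eq. (8), the unphysical half-line $\varepsilon<\kappa/2$ contributes at most $2\eta d^2T/\kappa^2$ to it. Divide by $T$ and apply the reverse Fatou lemma:

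$$
\frac1\pi\int_{\kappa/2}^\infty\frac{\eta\,\xi\,d\varepsilon}{(\varepsilon-\kappa)^2+\eta^2}\ \ge\ \frac{d^2}{2\eta}\Big[\beta-\frac{3m}\eta-\frac{4\eta^2}{\kappa^2}\Big]. \tag{21}
$$

If $m>\kappa$, Eq. (20) is trivial. Otherwise take $\eta=(m\kappa^2)^{1/3}\ge d$ and use $\eta/[(\varepsilon-\kappa)^2+\eta^2]\le1/\eta$. This proves Eq. (20).

For the last claim take $\eta=9m/\beta$. The bracket in Eq. (21) is then at least $\beta/3$, and the Poisson kernel has mass less than one on the half-line. ∎

### B. Stabilization by strong Rabi coupling

The converse needs only a static drive. It is an elementary energy estimate, in line with the stability of the zero-momentum phase [5].

**Theorem 3.** *Let $\varphi$ be a spinor with $a>0$, or with $a=0$ and $b=0$, where $b$ is given by Eq. (12). Take*

$$
h=\Delta\Big(1-\frac{\varphi\varphi^\dagger}n\Big)-\operatorname{diag}(\mu_i),\qquad \Delta\ge4k_L^2+2d+\frac{2|b|^2}{a},
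$$

*with the last term omitted when $b=0$. Then $\varphi$ is stationary, and $U(\mathbf k,T)$ is bounded in $T$ for every $\mathbf k\ne0$.*

*Proof.* We have $H\varphi=0$, so Eq. (3) has constant coefficients. With $s=(n_1-n_2)/n$, it conserves

$$
Q=u^\dagger(\varepsilon+M_+)u+v^\dagger(\varepsilon+M_-)v+2\operatorname{Re}(u^\dagger Dv)+\kappa s\big(|u|^2-|v|^2\big).
$$

Use a fixed basis with first vector $\varphi/\sqrt n$, as in Eq. (12). Put $X^2=|u|^2+|v|^2$ and $Y^2=|u_s|^2+|v_s|^2$. The kinetic term and $H$ contribute $\varepsilon X^2+\Delta Y^2$ to $Q$. The interactions contribute at least

$$
a|p|^2-2\sqrt2\,|b||p|Y-2dY^2\ \ge\ -\Big(\frac{2|b|^2}{a}+2d\Big)Y^2 .
$$

In this basis $\sigma_z-s$ has diagonal $(0,-2s)$ and off-diagonal entries of modulus $\sqrt{1-s^2}$. Hence $|u^\dagger(\sigma_z-s)u|\le2|u||u_s|$, and likewise for $v$. Since $\kappa^2\le2k_L^2\varepsilon$, the terms containing $\kappa$ are bounded in modulus by

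$$
2|\kappa|XY\le\frac\varepsilon2X^2+4k_L^2Y^2 .
$$

Thus $Q\ge\varepsilon X^2/2$, and $X$ stays bounded. ∎

**Corollary 1.** *Fix $g_{ij}$, $k_L$ and $n$. No protocol admits a stable uniform state if and only if*

$$
g_{11}<0,\qquad g_{22}<0,\qquad g_{12}<\sqrt{g_{11}g_{22}} . \tag{22}
$$

*Proof.* Let $a_{\max}$ be the maximum of $a$ over $n_1,n_2\ge0$ with $n_1+n_2=n$. Condition (22) is equivalent to $a_{\max}<0$. In that case every state under every protocol has $\alpha\ge|a_{\max}|$, and Theorem 1 applies.

If $a_{\max}\ge0$, take a maximizer. By the Lagrange condition, $\mu_i=a$ for each populated component. Hence $b=0$, and Theorem 3 applies. ∎

### C. Nonlinear growth

The instabilities found above persist in the full equations.

**Corollary 2.** *Suppose that $\xi(\mathbf k)>0$ for some $\mathbf k$, and set $\Lambda_0=\xi(\mathbf k)/2$. There is $\theta>0$ with the following property. For arbitrarily small $\delta$, some perturbation of $H^2(\mathbb R^2)$ norm $\delta$, applied at a suitable time $t_0\ge0$, grows under Eq. (1) to norm $\theta/4$ within a time $\Lambda_0^{-1}\ln(\theta/\delta)$.*

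*Proof.* We adapt Henry's argument [22]. Let $\omega(\ell)$ be the supremum over $t_0\ge0$ of the $H^2$ operator norm of the linearized flow from $t_0$ to $t_0+\ell$. It is submultiplicative and at most $e^{d\ell}$. By continuity in $\mathbf k$, it is at least $\|U(\mathbf k,\ell)\|$. Hence $\Lambda=\lim_{\ell\to\infty}\ell^{-1}\ln\omega(\ell)\ge\Lambda_0$, and

$$
e^{\Lambda\ell}\le\omega(\ell)\le C_1e^{5\Lambda\ell/4}.
$$

The function $\omega(\ell)e^{-3\Lambda\ell/4}$ is locally bounded and tends to infinity. Choosing $\ell$ where it attains at least half of its supremum over a long interval, we get arbitrarily large $\omega(\ell)$ with

$$
\omega(t)\le2\omega(\ell)e^{-3\Lambda(\ell-t)/4}\qquad(0\le t\le\ell).
$$

Choose $t_0$ and a perturbation of norm $\delta=\theta/\omega(\ell)$ whose linear evolution has norm at least $\theta/2$ after time $\ell$.

Since $H^2$ is an algebra, the nonlinear terms are bounded by $C_2\|\Psi-\varphi\|_{H^2}^2$ on the unit ball, uniformly in time. Suppose that the norm stays below $4\theta e^{-3\Lambda(\ell-t)/4}$ up to time $t_0+t$. The Duhamel term is then at most

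$$
64\,C_1C_2\Lambda^{-1}\theta^2e^{-3\Lambda(\ell-t)/2}.
$$

For small fixed $\theta$ this is at most $(\theta/4)e^{-3\Lambda(\ell-t)/4}$. By continuity the assumed bound holds up to $t=\ell$, where the norm is at least $\theta/4$. Finally, $\ell\le\Lambda^{-1}\ln\omega(\ell)\le\Lambda_0^{-1}\ln(\theta/\delta)$. ∎

### D. Results and discussion

To compare with Ref. [4], set $g_{11}=g_{22}=g$. In terms of the polarization $s=(n_1-n_2)/n$,

$$
a=\frac n2\big[(g+g_{12})+(g-g_{12})s^2\big].
$$

A balanced state, with $n_1=n_2$ at all times, has $b=0$. Theorems 1 and 3 therefore settle the four cases of Ref. [4] for all protocols and every $k_L$.

**Table I.** Existence of a stabilizing protocol. A static drive suffices whenever any drive does.

| Interactions | Some uniform state can be stabilized | A balanced state can be stabilized |
|---|---|---|
| $g>0,\ g_{12}>0$ | always | always |
| $g<0,\ g_{12}>0$ | iff $g_{12}\ge\lvert g\rvert$ | iff $g_{12}\ge\lvert g\rvert$ |
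| $g>0,\ g_{12}<0$ | always | iff $g\ge\lvert g_{12}\rvert$ |
| $g<0,\ g_{12}<0$ | never | never |

When $g<0$ and $g+g_{12}<0$, the bounds (11) hold for every state with $\alpha\ge n\min(|g|,|g+g_{12}|/2)$.

Theorem 2 gives a precise form to the conclusion of Ref. [4] that SOC destabilizes for all signs of the interactions. Let $g+g_{12}\ge0$, $g_{12}\ne0$ and $k_L\ne0$. Let $\Gamma_{\min}$ be the infimum of $\sup_t|\Gamma(t)|$ over all protocols that admit a stable balanced state. Theorem 2, and Theorem 3 with $\Gamma=-\Delta/2$, give

$$
\Big(\frac\beta7\Big)^{3/2}k_L^2-d\ \le\ \Gamma_{\min}\ \le\ 2k_L^2+d,\qquad \beta=\frac{g_{12}^2}{4\max(g^2,g_{12}^2)} . \tag{23}
$$

At fixed interactions and large $k_L$, modulation can thus lower the required Rabi amplitude by at most a constant factor. This remains true for arbitrarily large and fast detuning. The lower bound does not involve the sign of $\Gamma$. The repulsive case with $\Gamma<0$, listed as always stable in Ref. [4], is therefore unstable when $|\Gamma|$ and $d$ are small enough compared with $k_L^2$. For a constant drive this agrees with the known phase diagram [5].

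Theorem 1 holds for any $N$, with constants independent of $N$. One may read the component index as a pair consisting of a lattice site along $x$ and a spin. The theorem then covers every $y$-independent solution on a finite lattice, with arbitrary time-dependent hopping and on-site potentials.

The proofs need one unbounded direction that is free of SOC and along which the drive is uniform. They do not cover quasi-one-dimensional condensates, Rashba coupling in the plane, or the spatially modulated schemes of Ref. [16]. We do not know whether the logarithm in Eq. (11) is necessary, and the constants in Theorem 2 are not optimized.

## V. Conclusions

We have extended the MI analysis of two-dimensional spin-orbit coupled BECs from stationary states of equal densities to all uniform states under arbitrary spin drives. A negative mean interaction energy always produces MI, with explicit bounds on the integrated and peak gain that also hold at finite times. Equation (22) is the exact condition under which no drive can stabilize the condensate. For interactions of any sign with $g_{12}\neq0$, strong SOC destabilizes a mixed state unless the Rabi amplitude is of order $k_L^2$.

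## References

1. Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).
2. K. Jiménez-García et al., Phys. Rev. Lett. **114**, 125301 (2015).
3. I. A. Bhat, T. Mithun, B. A. Malomed, and K. Porsezian, Phys. Rev. A **92**, 063606 (2015).
4. S. Bhuvaneswari, K. Nithyanandan, P. Muruganandam, and K. Porsezian, arXiv:1606.04426.
5. G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **86**, 063621 (2012).
6. T. Ozawa, L. P. Pitaevskii, and S. Stringari, arXiv:1305.0645.
7. T. Mithun and K. Kasamatsu, arXiv:1809.08491.
8. C.-C. Ding, B. A. Malomed, and Q. Zhou, arXiv:2611.28514.
9. Y. Zhai and Y. Zhang, arXiv:2302.05101.
10. S. S. Biswal and S. Saravana Veni, arXiv:2605.26834.
11. P. G. Kevrekidis, G. Theocharis, D. J. Frantzeskakis, and B. A. Malomed, Phys. Rev. Lett. **90**, 230401 (2003).
12. T. Chen, K. Shibata, Y. Eto, T. Hirano, and H. Saito, arXiv:1907.03945.
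13. H. Zhang, S. Liu, and Y.-S. Zhang, arXiv:2206.10222.
14. R. Cruickshank, S. Lellouch, M. Bukov, E. Demler, N. Goldman, and E. Haller, arXiv:2606.31667.
15. H. Saito, R. G. Hulet, and M. Ueda, Phys. Rev. A **76**, 053619 (2007).
16. S. Kumar, R. Herrero, M. Botey, and K. Staliunas, Sci. Rep. **5**, 13268 (2015).
17. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).
18. M. J. Ablowitz, B. Prinari, and A. D. Trubatch, *Discrete and Continuous Nonlinear Schrödinger Systems* (Cambridge University Press, 2004).
19. H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).
20. B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, 1996).
21. R. A. Horn and C. R. Johnson, *Matrix Analysis* (Cambridge University Press, 1985), Sec. 7.8.
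22. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 5.1.
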